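\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rmk}[thm]{Remark}

\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{defn}[thm]{Definition}

\newcommand{\sset}{\mathbf{sSet}}
\newcommand{\yoneda}{\mathbf{y}}
\newcommand{\El}{\operatorname{El}}
\newcommand{\Prop}{\operatorname{Prop}}
\newcommand{\refl}{\mathsf{refl}}
\newcommand{\ap}{\mathsf{ap}}
\newcommand{\hAut}{\operatorname{hAut}}
\newcommand{\sk}{\operatorname{sk}}
\newcommand{\colim}{\operatorname*{colim}}
\newcommand{\trunc}[2]{\lVert #1 \rVert_{#2}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}

\title{Univalence Forces the Kan Condition}
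\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  Voevodsky's model of univalent type theory interprets types as Kan
  fibrations of simplicial sets. We show that this choice is forced.
  In any model of Martin-L\"{o}f type theory on simplicial sets that
  has enough univalent universes and in which monomorphisms are
  cofibrations, every type is a Kan fibration and every identity type
  is a path object. We do not assume an interval, a model structure or
  any higher inductive types. It follows that exactly one weak
  factorisation system on simplicial sets gives a consistent model of
  this kind, and that it is definable in the sense of B\'{e}nabou.

  We then consider right proper Cisinski model structures that present
  a non trivial \(\infty\)-topos. We show that presheaves on an elegant
  Reedy category can only carry one if the category contains a local
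  test category, and that ordinary cubical sets, with or without
  connections, carry exactly one.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

\subsection{Kan fibrations}

The construction of a model of homotopy type theory usually starts
with a choice of fibrations. In Voevodsky's model \cite{KL} they are
the Kan fibrations, which were borrowed from algebraic topology. The
choice is justified afterwards, by proving that the fibrations are
closed under the type formers and have univalent universes. The
general constructions of Cisinski \cite{Cis14}, Sattler \cite{Sat},
Licata, Orton, Pitts and Spitters \cite{LOPS} and Shulman \cite{Shu19}
follow the same pattern: each gives conditions on a notion of
fibration that are \emph{sufficient} for a model.

Much less is known about what is \emph{necessary}. Swan \cite{Swa}
studied one of the conditions, Shulman's local representability, as a
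generalisation of B\'{e}nabou's definability \cite{Ben}. He showed that
several natural notions of Kan fibration structure on simplicial sets
are not definable, and raised the questions of whether a model needs
definability and which of these notions can be used to build one.
Behind both questions there is a more basic one. Must a model in
simplicial sets have anything to do with Kan fibrations? Simplicial
sets carry many other homotopy theories, such as that of
quasi-categories, and the rules of type theory do not mention horns.

We will show that the Kan condition is a consequence of univalence.
We consider an arbitrary model of type theory whose contexts are the
simplicial sets, subject to two assumptions. Every type should lie in
some univalent universe, and monomorphisms should be cofibrations, in
the sense that partial elements of contractible types extend to total
ones. Then \emph{every type is a Kan fibration, and identity types are
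path objects} (Theorem~\ref{thm:main}). In this sense every such model
is a part of Voevodsky's. If the model is consistent and its types are
the right maps of a weak factorisation system (wfs), then they are
exactly the Kan fibrations (Theorem~\ref{thm:wfs}). In particular they
form a definable class.

The proof starts from the theorem of Carboni, Kelly and Pedicchio that
simplicial Mal'tsev algebras are Kan complexes \cite{CKP}, which
extends Moore's theorem on simplicial groups; see also \cite{JP,BG},
and \cite{BP} for a version for simplicial spaces. The type of
propositions in a universe has a Mal'tsev operation built from
conjunction and implication, and this forces the logic of the model to
be classical. Loop spaces also have Mal'tsev operations, which lets us
deal with Eilenberg--Mac\,Lane types. The remaining difficulty is to
pass to arbitrary types, because we do not know in advance that
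Whitehead's principle holds. We get around this by showing that a type
over \(\Delta^m\) with a term over the boundary always has a term over
the whole simplex.

\subsection{Test categories}

One can ask the same question about the category of shapes itself.
Grothendieck introduced test categories to describe the shapes that
can model homotopy types \cite{Mal}, and Cisinski proved that
presheaves on any elegant local test category model univalence
\cite{Cis14}. In Section~\ref{sec:other} we prove a converse for
models that come from model structures. If presheaves on an elegant
Reedy category carry a right proper Cisinski model structure
presenting a non trivial \(\infty\)-topos, then the category has a non
empty full subcategory, closed under retracts, that is a local test
category (Theorem~\ref{thm:test}). We use this to show that on cubical
sets, with or without connections, the Kan fibrations are again the
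only possibility (Theorem~\ref{thm:cubes}).

The closest earlier result in this direction that we know of is due to
Gepner and Kock \cite{GK}, who relate univalent fibrations in such
model categories to the descent property that characterises
\(\infty\)-toposes. That is a condition on the \(\infty\)-category
being presented. It does not say which presentations can live on a
given presheaf category.

\subsection*{A note on the metatheory}

We work in \(\mathbf{ZFC}\), allowing the types of a model to form a
class. No large cardinals are needed. We make essential use of
classical logic, so we do not address the problem, posed at the end of
\cite{Swa}, of building a simplicial model constructively. Our results
do determine what any solution satisfying our two assumptions has to
look like when it is read classically.

\section{Models of type theory on simplicial sets}
\label{sec:models}

\subsection{Univalent models}

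\begin{defn}
  A \emph{model} is a category with families whose category of
  contexts is \(\sset\), equipped with an empty type \(0\), a unit type
  \(1\), \(\Sigma\)-types, intensional identity types, and \(\Pi\)-types
  satisfying function extensionality.
\end{defn}

A type \(X\) over \(\Gamma\) has a \emph{display map}
\(\Gamma.X \to \Gamma\), substitution is given by pullback, and the
terms of \(X\) are the sections of the display map. Hence terms can be
glued along colimits of contexts. We identify a closed type \(T\) with
the simplicial set \(\Delta^0.T\). The terms of \(T\) over \(\Gamma\) are
then all the simplicial maps \(\Gamma \to T\), and its closed terms are
its vertices.

We assume no judgemental \(\eta\)-rules, and no relation between the
type formers and the usual constructions on simplicial sets. We write
\(s = t\) for the identity type and say \(s\) and \(t\) are \emph{equal}
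if it has a term. We write \(s \equiv t\) when they are the same
section. When applied to types, words such as contractible,
proposition, set, \(n\)-type and equivalence have their type theoretic
meanings \cite{HoTT}.

\begin{defn}
  A \emph{universe} is a closed type \(U\) with a type \(\El\) over \(U\)
  satisfying the following conditions.
  \begin{enumerate}
  \item The canonical map \((a = b) \to (\El a \simeq \El b)\) is an
    equivalence for all \(a, b : U\).
  \item Up to equivalence, \(U\) contains \(0\) and \(1\), and
    \(\Prop_U := \sum_{a : U} \operatorname{isProp}(\El a)\) has
    operations \(\wedge\) and \(\to\) that give products and function
    types.
  \end{enumerate}
\end{defn}

\begin{defn}
  A model is \emph{univalent} if it satisfies the following.
  \begin{itemize}
  \item[(U)] For every type \(X\) over \(\Gamma\) there are a universe
    \(U\), a map \(a : \Gamma \to U\) and an equivalence
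    \(X \simeq \El a\).
  \item[(C)] The display map of every contractible type has the right
    lifting property against monomorphisms.
  \end{itemize}
\end{defn}

Given a model with the usual cumulative hierarchy
\(U_0 : U_1 : \cdots\) of univalent universes, the types belonging to
the hierarchy form a model satisfying (U). Condition (C) holds in any
model obtained from a model structure whose cofibrations are the
monomorphisms, since there the contractible types are the trivial
fibrations.

\begin{example}
  \label{ex:voevodsky}
  The Kan fibrations, made into a category with families by the
  construction of Lumsdaine and Warren \cite{LW}, are a univalent
  model. For (U) we use the universal Kan fibrations with fibres of
  bounded size \cite{KL}.
\end{example}

\begin{example}
  The extensional model, in which every simplicial map is a display
  map, satisfies (C). It even has a type of propositions satisfying
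  propositional extensionality. So (U) cannot be dropped from our main
  theorem.
\end{example}

We say a model is \emph{consistent} if \(0\) has no closed term. From
now until Theorem~\ref{thm:main} we fix a consistent univalent model.

\subsection{Extending terms}

We will mostly use (C) in the following form.

\begin{lemma}
  \label{lem:hep}
  Let \(X\) be a type over \(\Gamma\) and let \(A, B \subseteq \Gamma\).
  \begin{enumerate}
  \item If a term \(t\) of \(X\) over \(A\) is equal to the restriction of
    a term \(s\) over \(\Gamma\), then \(t\) extends to a term over
    \(\Gamma\).
  \item If \(X\) has terms over \(A\) and over \(B\) whose restrictions to
    \(A \cap B\) are equal, then it has a term over \(A \cup B\).
  \end{enumerate}
\end{lemma}

\begin{proof}
  For the first part, \(t\) and the given equality are a term over \(A\)
  of the contractible type \(\sum_{y : X} s = y\). We extend it by (C)
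  and take the first projection. For the second part, restrict the
  term over \(A\) to \(A \cap B\), extend the result to \(B\) by the first
  part, and glue.
\end{proof}

\begin{defn}
  A map \(f : \Gamma \to T\) into a closed type is \emph{null} if it is
  equal to a closed term of \(T\). We say \(T\) is \emph{tame} if every
  simplex \(\Delta^n \to T\) is null.
\end{defn}

A null map is equal to its value at any vertex. A retract of a tame
type, in the type theoretic sense, is tame. Most of our work goes into
showing that every closed type is tame.

Write \(E_n\) for the nerve of the contractible groupoid on
\(\{0, \ldots, n\}\). A map from a simplicial set to \(E_n\) is the same
as a function from its vertices to \(\{0, \ldots, n\}\).

\begin{lemma}
  \label{lem:codiscrete}
  Every map \(f : E_n \to T\) into a closed type is null.
\end{lemma}

\begin{proof}
  Let \(U\) be any universe. By consistency its codes for \(0\) and \(1\)
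  are not equal, so the automorphism of \(U \times U\) that swaps the
  factors is not equal to the identity. Choose a code \(a : U'\) for
  \(U \times U\) in a universe \(U'\). By univalence \(a = a\) has a
  closed term other than \(\refl\). Hence the contractible type
  \(C := \sum_{b : U'} a = b\) has two distinct vertices.

  Choose \(n + 1\) distinct vertices of the contractible type
  \(C^{n+1}\). By (C) they extend to a map \(i : E_n \to C^{n+1}\).
  Since \(i\) is injective on vertices it has a retraction \(r\). The map
  \(f r\) is a function on a contractible type, so it is null, and
  therefore so is \(f \equiv f r i\).
\end{proof}

\section{Propositions and truncations}
\label{sec:props}

\subsection{Mal'tsev operations}

\begin{defn}
  A \emph{Mal'tsev operation} on a closed type \(T\) is a function
  \(\mu : T^3 \to T\) together with families of paths
  \[
    \lambda_{x,y} : \mu(x, x, y) = y, \qquad
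    \rho_{x,y} : \mu(x, y, y) = x
  \]
  such that \(\lambda_{x,x} = \rho_{x,x}\) for all \(x : T\).
\end{defn}

The first part of the next proof is the usual horn filling argument
for Mal'tsev algebras, with Lemma~\ref{lem:hep} used to make the
equations strict.

\begin{lemma}
  \label{lem:maltsev}
  A closed type \(T\) with a Mal'tsev operation is tame.
\end{lemma}

\begin{proof}
  We first show that \(T\) is a Kan complex. Let
  \(h : \Lambda^n_k \to T\) be a horn. Write \(F_i\) for the face of
  \(\Delta^n\) opposite vertex \(i\), and list the faces of the horn in
  the order
  \[
    F_0, \ldots, F_{k-1}, F_n, \ldots, F_{k+1}.
  \]
  Let \(r_i\) be the retraction of \(\Delta^n\) onto \(F_i\) that moves
  vertex \(i\) one step towards \(k\). It maps each earlier face in the
  list into itself.

  We construct a map \(w : \Delta^n \to T\) that agrees with \(h\) on more
  and more faces, starting from a constant map. Suppose \(w \equiv h\)
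  on the union \(A\) of the faces before \(F_i\), and put
  \[
    w' := \mu(w, w r_i, h r_i).
  \]
  On \(A\) we have \(w \equiv h\) and \(w r_i \equiv h r_i\), so \(\rho\)
  gives a term of \(w' = h\). On \(F_i\) we have \(w \equiv w r_i\) and
  \(h r_i \equiv h\), so \(\lambda\) gives a term of \(w' = h\). On
  \(A \cap F_i\) these terms are \(\rho_{h,h}\) and \(\lambda_{h,h}\),
  which are equal. By the second part of Lemma~\ref{lem:hep}, \(w'\) is
  equal to \(h\) over \(A \cup F_i\). By the first part, the restriction
  of \(h\) to \(A \cup F_i\) extends to \(\Delta^n\), as required.

  The inclusion \(\Delta^n \to E_n\) is anodyne. So every simplex of
  \(T\) extends to \(E_n\), and is null by Lemma~\ref{lem:codiscrete}.
\end{proof}

\begin{cor}
  \label{cor:tame}
  The type \(\Prop_U\) is tame for every universe \(U\). The type
  \(F \simeq F\) is tame for every closed type \(F\).
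\end{cor}

\begin{proof}
  On \(\Prop_U\) we use the standard Mal'tsev operation of a Heyting
  algebra,
  \[
    \mu(P, Q, R) := ((P \to Q) \to R) \wedge ((R \to Q) \to P).
  \]
  Univalence gives \(\lambda\) and \(\rho\). It also implies that
  \(\Prop_U\) is a set, which gives the remaining condition.

  By (U), \(F \simeq F\) is equivalent to a loop space \(a = a\) of a
  universe. There we take \(\mu(p, q, r) := p \cdot q^{-1} \cdot r\).
  This makes sense for any zigzag of paths. In that generality we
  define \(\lambda\) and \(\rho\) by path induction to be \(\refl\), and
  \(\lambda_{p,p} = \rho_{p,p}\) follows by path induction on \(p\).
\end{proof}

\subsection{Propositions}

\begin{prop}
  \label{prop:props}
  Let \(P\) be a proposition over \(\Gamma\). If \(P\) has a term over some
  vertex in each connected component of \(\Gamma\), then it has a term
  over \(\Gamma\).
\end{prop}

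\begin{proof}
  First let \(\Gamma\) be \(\Delta^n\). By (U), \(P\) is classified up to
  equivalence by a simplex of some \(\Prop_U\). This simplex is null, so
  \(P\) is equivalent to a closed type, and the result follows.

  For general \(\Gamma\), we deduce that \(P\) has a term over every
  vertex, by moving along edges, and then over every simplex. So the
  pullback of \(P\) to any simplex is contractible. By (C) the display
  map of \(P\) lifts against each \(\partial\Delta^n \to \Delta^n\), and
  hence has a section.
\end{proof}

\begin{cor}
  \label{cor:lem}
  For every proposition \(P\), in any context, \(\neg\neg P \to P\) has a
  term. If \(X\) is a closed type and \(\neg\neg X\) has a closed term,
  then so does \(X\).
\end{cor}

\begin{proof}
  A closed type \(X\) with no closed term is the empty simplicial set.
  Every type has a term over the empty simplicial set, so \(\neg X\)
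  then has a closed term. Together with consistency this gives the
  second statement. It also shows that the proposition
  \(\neg\neg P \to P\) has a term over each vertex, so the first
  statement follows from Proposition~\ref{prop:props}.
\end{proof}

The following lemma is our substitute for Whitehead's principle. Note
that it does not claim that the given term extends.

\begin{lemma}
  \label{lem:boundary}
  Let \(Y\) be a type over \(\Delta^m\), where \(m \geq 1\). If \(Y\) has a
  term \(s\) over \(\partial\Delta^m\), then it has a term over
  \(\Delta^m\).
\end{lemma}

\begin{proof}
  Suppose not. Then the image of the display map of \(Y\) omits the top
  simplex, so the display map factors through a map
  \(q : \Delta^m.Y \to \partial\Delta^m\). Substituting \(s\) along \(q\)
  gives a term \(s'(y) : Y\) in the context \(\Delta^m, y : Y\). Consider
  the type
  \[
    Z := \sum_{y : Y} s'(y) = y
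  \]
  over \(\Delta^m\). Over the vertex \(0\) the map \(q\) is constant, so
  there \(s'(y) \equiv s(0)\) and \(Z\) is contractible. Being
  contractible is a proposition, so \(Z\) is contractible over
  \(\Delta^m\) by Proposition~\ref{prop:props}. Its centre of
  contraction gives a term of \(Y\), which is a contradiction.
\end{proof}

\subsection{Truncations and Eilenberg--Mac\,Lane types}

We have not assumed that the model has truncations, but we can now
construct them. The construction is the one given by Rijke \cite{Rij},
except that we do not need to control universe levels.

\begin{lemma}
  \label{lem:trunc}
  For each \(n \geq -1\) and each type \(X\) there are an \(n\)-type
  \(\trunc{X}{n}\) and a function \(|{-}| : X \to \trunc{X}{n}\) such
  that, after any substitution, precomposition
  \(\prod_w B(w) \to \prod_x B(|x|)\) is an equivalence for every
  family \(B\) of \(n\)-types. The type \(|x| = |y|\) of paths in
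  \(\trunc{X}{n+1}\) is equivalent to \(\trunc{x = y}{n}\).
\end{lemma}

\begin{proof}
  By Corollary~\ref{cor:lem} we can take \(\trunc{X}{-1} := \neg\neg X\).
  In particular we can form images. Suppose we have
  \(n\)-truncations. By (U), the family \(\trunc{z = x}{n}\), for
  \(x, z : X\), lies in a universe \(U\). It defines a function
  \(R : X \to (X \to U_{\leq n})\), where \(U_{\leq n}\) is the
  \((n+1)\)-type of \(n\)-types in \(U\). Let \(\trunc{X}{n+1}\) be the
  image of \(R\). By univalence and path induction we have an embedding
  \[
    (|x| = |y|) \hookrightarrow
    \prod_{z : X} (\trunc{z = x}{n} \to \trunc{z = y}{n})
    \simeq \trunc{x = y}{n}.
  \]
  It sends \(\ap_{|-|}(p)\) to \(|p|\), so it is surjective and hence an
  equivalence.

  Now let \(B\) be a family of \((n+1)\)-types. The fibre of
  precomposition over \(f\) is the product, over all \(w\), of the types
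  \[
    \sum_{b : B(w)} \prod_{x : X} \prod_{p : |x| = w} p_\ast(f x) = b.
  \]
  To show that these are contractible we may assume \(w\) is \(|y|\).
  Since \(p_\ast(f x) = b\) is an \(n\)-type, we can then replace the
  product over \(|x| = |y|\) with a product over \(x = y\). This leaves
  \(\sum_b f y = b\), which is contractible.
\end{proof}

We can therefore use the results on truncations and connectedness in
\cite[Sections 7.3 and 7.5 and Lemma 8.6.2]{HoTT}, for each fixed
truncation level. The multiplication in the next proof is a standard
one; compare \cite{LF,BCFR}.

\begin{lemma}
  \label{lem:em}
  Let \(F\) be a closed \((n-1)\)-connected \(n\)-type with a closed term
  \(t\). Suppose that \(n \geq 2\), or that \(n = 1\) and the group
  \(t = t\) is abelian. Then \(F\) is tame.
\end{lemma}

\begin{proof}
  It suffices to find \(\nu : F \times F \to F\) such that \(\nu(t, -)\)
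  and \(\nu(-, t)\) are equivalences. For then \(\nu(y, -)\) is an
  equivalence for all \(y\) by connectedness. This gives a function
  \(F \to (F \simeq F)\) whose composite with evaluation at \(t\) is an
  equivalence. So \(F\) is a retract of \(F \simeq F\), and
  Corollary~\ref{cor:tame} applies.

  If \(n \geq 2\) then \(n \leq 2(n-1)\), so the wedge connectivity lemma
  \cite[Lemma 8.6.2]{HoTT} gives \(\nu\) with \(\nu(t, y) = y\) and
  \(\nu(y, t) = y\).

  If \(n = 1\), put \(a_0 := (t, t)\). Multiplication is a homomorphism
  \(\varphi : (a_0 = a_0) \to (t = t)\). For \(a : F \times F\), let
  \(D(a)\) be the type of pairs of \(b : F\) and
  \(e : (a_0 = a) \to (t = b)\) such that
  \(e(g \cdot p) = \varphi(g) \cdot e(p)\) for all \(g\) and \(p\).
  Evaluation at \(\refl\) shows that \(D(a_0) \simeq \sum_b t = b\), so by
  connectedness every \(D(a)\) is contractible. Let \((\nu(a), e_a)\) be
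  its centre, and put \(u := e_{a_0}(\refl)\). Path induction gives
  \(e_a(p) = u \cdot \ap_\nu(p)\), and so
  \(u \cdot \ap_\nu(g) = \varphi(g) \cdot u\) for all loops \(g\). Hence
  \(\nu(t, -)\) and \(\nu(-, t)\) are bijective on loops, and since \(F\)
  is connected they are equivalences.
\end{proof}

\section{The Kan condition from univalence}
\label{sec:kan}

\subsection{Every type is a Kan fibration}

We will show that all simplices are null by induction on their
dimension. For \(m \geq 1\), write \((\mathrm{H}_m)\) for the statement
that in every closed type, every simplex of dimension less than \(m\)
is null. Note that \((\mathrm{H}_1)\) is trivial.

\begin{lemma}
  \label{lem:horns}
  Assume \((\mathrm{H}_m)\).
  \begin{enumerate}
  \item For \(1 \leq k \leq m\), every map from \(\Lambda^k_i\) to a
    closed type is null.
  \item For \(1 \leq k < m\), every display map has the right lifting
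    property against \(\Lambda^k_i \to \Delta^k\).
  \item Every \((m-2)\)-connected type over \(\partial\Delta^m\) has a
    term.
  \end{enumerate}
\end{lemma}

\begin{proof}
  We prove the first two parts together by induction on \(k\). We can
  build \(\Lambda^k_i\) from the vertex \(i\) by adding the proper faces
  of \(\Delta^k\) that contain \(i\), in order of dimension. Each step is
  a pushout of a horn inclusion of dimension less than \(k\). So given
  \(h : \Lambda^k_i \to T\), the term \(\refl\) of \(h(i) = h\) over the
  vertex \(i\) extends to \(\Lambda^k_i\), and \(h\) is null.

  Now suppose \(k < m\), and let \(X\) be a type over \(\Delta^k\) with a
  term \(s\) over \(\Lambda^k_i\). By (U) and \((\mathrm{H}_m)\), \(X\) is
  equivalent to a closed type \(T\). The term \(s\) corresponds to a map
  \(\Lambda^k_i \to T\), which is null. Hence \(s\) is equal to the
  restriction of a term over \(\Delta^k\), and it extends by
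  Lemma~\ref{lem:hep}.

  For the last part it suffices to show that if \(j < m\) and \(X\) is a
  \((j-1)\)-connected type over \(\Delta^j\), then every term \(s\) over
  \(\partial\Delta^j\) extends. We use induction on \(j\). The case
  \(j = 0\) is Corollary~\ref{cor:lem}. For \(j \geq 1\), extend the
  restriction of \(s\) to \(\Lambda^j_0\) to a term \(s'\) over
  \(\Delta^j\). Over the face opposite \(0\), the type \(s' = s\) is
  \((j-2)\)-connected and has the term \(\refl\) on the boundary. This
  extends over the face by induction, and we can glue it to \(\refl\) on
  \(\Lambda^j_0\). So \(s'\) is equal to \(s\) over \(\partial\Delta^j\),
  and \(s\) extends by Lemma~\ref{lem:hep}.
\end{proof}

Lemma~\ref{lem:em} does not apply to non abelian fundamental groups.
We deal with these by passing to a covering space.

\begin{lemma}
  \label{lem:groupoid}
  Assume \((\mathrm{H}_m)\), where \(m \geq 2\). If \(F\) is a closed
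  connected \(1\)-type, then every simplex \(x : \Delta^m \to F\) is
  null.
\end{lemma}

\begin{proof}
  Put \(t := x(0)\). Write \(\partial\Delta^m\) as the union of the horn
  \(\Lambda := \Lambda^m_0\) and the face \(D\) opposite \(0\). By
  Lemma~\ref{lem:horns} there is a term \(p : t = x\) over \(\Lambda\).
  By \((\mathrm{H}_m)\) there is \(q' : x(1) = x\) over \(D\). Then
  \(q := p(1) \cdot q'(1)^{-1} \cdot q'\) is a term of \(t = x\) over \(D\),
  and \(q(1)\) is equal to \(p(1)\).

  If \(m \geq 3\) then \(\Lambda \cap D\) is connected, so the
  proposition \(p = q\) holds there by Proposition~\ref{prop:props}.
  Hence \(t = x\) has a term over \(\partial\Delta^m\) by
  Lemma~\ref{lem:hep}, and \(x\) is null by Lemma~\ref{lem:boundary}.

  Now let \(m = 2\), so that \(\Lambda \cap D\) consists of the vertices
  \(1\) and \(2\). Let \(g\) be the closed loop \(q(2) \cdot p(2)^{-1}\) and
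  let \(Z := \sum_{z : t = t} z \cdot g = g \cdot z\) be its
  centraliser. For \(y : F\) and \(u : t = y\), define
  \[
    c_u : Z \to (y = y), \qquad c_u(z) := u^{-1} \cdot z \cdot u,
  \]
  and let \(Q(y)\) be the image of the function \(u \mapsto c_u\). The
  type \(Q(x)\) has the term \(c_p\) over \(\Lambda\) and the term \(c_q\)
  over \(D\). They are equal at vertex \(1\). They are also equal at
  vertex \(2\), since \(q(2) = g \cdot p(2)\) and \(g\) commutes with each
  element of \(Z\). By Lemmas~\ref{lem:hep} and~\ref{lem:boundary},
  \(Q(x)\) has a term over \(\Delta^2\). That is, \(x\) lifts to a simplex
  of \(F' := \sum_{y : F} Q(y)\).

  The type \(F'\) is a \(1\)-type, and it is connected by path induction
  on \(u\). Its group of loops at \((t, c_\refl)\) is the subgroup of
  those \(h : t = t\) that commute with every element of \(Z\). Since \(g\)
  lies in \(Z\), any such \(h\) lies in \(Z\), so this subgroup is
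  abelian. By Lemma~\ref{lem:em} the lift of \(x\) is null, and hence so
  is \(x\).
\end{proof}

\begin{prop}
  \label{prop:alltame}
  Every closed type is tame.
\end{prop}

\begin{proof}
  Assume \((\mathrm{H}_m)\) and let \(x : \Delta^m \to T\). We claim that
  for \(-1 \leq n \leq m - 1\) the simplex \(x\) lifts to a simplex
  \(x_n\) of a closed \(n\)-connected type \(T_n\), along some function
  \(T_n \to T\). Since \(T\) has a vertex we can take \(T_{-1} := T\).

  Given \(x_{n-1}\), put \(t := x_{n-1}(0)\) and consider the simplex
  \(|x_{n-1}|\) of the \((n-1)\)-connected \(n\)-type
  \(\trunc{T_{n-1}}{n}\). It is equal to \(|t|\). This follows from
  Proposition~\ref{prop:props} if \(n = 0\), from
  Lemma~\ref{lem:groupoid} if \(n = 1\), and from Lemma~\ref{lem:em} if
  \(n \geq 2\). So \(x_{n-1}\) lifts to
  \[
    T_n := \sum_{y : T_{n-1}} |t| = |y|.
  \]
  This is a fibre of the map to the \(n\)-truncation, so it is
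  \(n\)-connected. This proves the claim.

  The type \(x_{m-1}(0) = x_{m-1}\) over \(\Delta^m\) is
  \((m-2)\)-connected. It has a term over \(\partial\Delta^m\) by
  Lemma~\ref{lem:horns}, and so a term over \(\Delta^m\) by
  Lemma~\ref{lem:boundary}. Hence \(x_{m-1}\) is null and so is \(x\).
  We have proved \((\mathrm{H}_{m+1})\).
\end{proof}

\begin{thm}
  \label{thm:main}
  The following hold in any univalent model on simplicial sets.
  \begin{enumerate}
  \item Every display map is a Kan fibration.
  \item For every type \(X\) over \(\Gamma\), the identity type of \(X\) is
    a path object for \(\Gamma.X\) in the Kan--Quillen model structure
    on \(\sset/\Gamma\).
  \item Two terms are equal if and only if they are fibrewise
    homotopic. A function between types is an equivalence if and only
    if it induces a weak homotopy equivalence of total spaces.
  \end{enumerate}
\end{thm}

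\begin{proof}
  If the model is consistent, the first part follows from
  Proposition~\ref{prop:alltame} and Lemma~\ref{lem:horns}. Otherwise
  every type is contractible, and it follows from (C).

  For the second part, write \(P\) for the context
  \(\Gamma, x : X, y : X, x = y\). The map
  \(P \to \Gamma.X \times_\Gamma \Gamma.X\) is a Kan fibration by the
  first part. The projection \(P \to \Gamma.X\) to the variable \(x\) is a
  retract of the display map of \(\sum_y x = y\), so it is a trivial
  fibration by (C). Its section \(\refl : \Gamma.X \to P\) is therefore
  a weak equivalence.

  The statement about terms follows immediately. It implies that a
  function is an equivalence exactly when it induces a fibrewise
  homotopy equivalence. For a map between Kan fibrations this is the
  same as being a weak equivalence.
\end{proof}

\begin{cor}
  \label{cor:baut}
  Let \(U\) be a universe in a univalent model, \(a\) a vertex of \(U\)
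  and \(F := \El a\). The restriction of \(\El\) to the component of \(a\)
  is a universal fibration with fibre \(F\). In particular this
  component has the homotopy type \(B\hAut(F)\).
\end{cor}

\begin{proof}
  By Theorem~\ref{thm:main}, the type \(a = a\) is the loop space of the
  Kan complex \(U\), and transport gives the monodromy map
  \((a = a) \to \hAut(F)\) of the Kan fibration \(\El\). By the same
  theorem, univalence in context \(\Gamma\) says that this map is
  bijective on homotopy classes of maps from \(\Gamma\). Since \(\Gamma\)
  is arbitrary it is a weak equivalence.
\end{proof}

\subsection{Uniqueness of the weak factorisation system}

A univalent model need not contain every Kan fibration, since we can
bound the size of the fibres. This is not possible for a wfs.

\begin{thm}
  \label{thm:wfs}
  There is exactly one wfs on simplicial sets whose right maps are, up
  to isomorphism, the display maps of a consistent univalent model. It
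  consists of the anodyne maps and the Kan fibrations.
\end{thm}

\begin{proof}
  Existence is Example~\ref{ex:voevodsky}. Given any such wfs, the
  right maps are Kan fibrations by Theorem~\ref{thm:main}. It remains
  to show that each left map \(f : A \to B\) is a weak homotopy
  equivalence and a monomorphism.

  Let \(\cK\) be the class of homotopy types of closed types. It is
  closed under homotopy fibres, using \(\Sigma\)-types and identity
  types, and under arbitrary products, since right maps are. It
  contains a discrete set with at least two elements, namely
  \(\Prop_U\). Hence it contains all discrete sets, and all connected
  components of its members. By Corollary~\ref{cor:baut}, if \(F\) is in
  \(\cK\) then so is \(B\hAut(F)\), and so is the total space of any
  fibration with fibre \(F\) over a connected member of \(\cK\). Now
  \(K(G, 1)\) is a covering space of \(B\hAut\) of the underlying set of
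  \(G\), and for \(G\) abelian and \(n \geq 1\), \(K(G, n+1)\) is the
  universal cover of \(B\hAut(K(G, n))\). Using Postnikov towers we see
  that \(\cK\) contains every connected truncated homotopy type.

  For a closed type \(T\), the map \([B, T] \to [A, T]\) on homotopy
  classes is surjective, by lifting \(f\) against \(T \to \Delta^0\). It
  is injective, by lifting \(f\) against the display map of the identity
  type. Taking \(T\) discrete shows that \(f\) is bijective on
  components. Taking \(T\) connected and truncated then shows that on
  each component \(f\) induces an equivalence of \(n\)-truncations for
  every \(n\). So \(f\) is a weak homotopy equivalence.

  Finally, suppose \(f\) identifies distinct \(n\)-simplices \(a\) and
  \(a'\), with \(n\) minimal. They have the same boundary, so they are
  not both degenerate. Say \(a\) is non degenerate. Choose a closed type
  \(T\) with a vertex \(t\) such that \(\pi_{n+1}(T, t)\) is non trivial.
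  The contractible type \(C := \sum_y t = y\) contains the loop space of
  \(T\), so there is a non constant map
  \(\Delta^n/\partial\Delta^n \to C\). Compose it with the map
  \(\sk_n A \to \Delta^n/\partial\Delta^n\) that collapses every non
  degenerate simplex except \(a\). The result separates \(a\) from \(a'\).
  It extends to \(A\) by (C), and then along the left map \(f\), which is
  a contradiction.
\end{proof}

Recall from \cite{Swa} that a wfs is \emph{definable} if each map
\(X \to Y\) has a subobject of \(Y\) through which \(Z \to Y\) factors
precisely when \(Z \times_Y X \to Z\) is a right map.

\begin{cor}
  Suppose the maps admitting a right map structure for an algebraic
  weak factorisation system on \(\sset\) are the display maps of a
  consistent univalent model. Then the underlying wfs is definable,
  whether or not the algebraic one is.
\end{cor}

\begin{proof}
  The right maps are the Kan fibrations, and a map is a Kan fibration
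  if and only if its pullback to every simplex is. So we take the
  subobject of those simplices over which the given map is a Kan
  fibration.
\end{proof}

\section{Other presheaf categories}
\label{sec:other}

This section is independent of the previous ones. We now assume that
the model comes from a model structure, which makes homotopy colimits
available. We refer to \cite{Lur} for \(\infty\)-toposes and to
\cite[Chapter 7]{Cis19} for the \(\infty\)-category presented by a model
category.

\begin{defn}
  A \emph{univalent model structure} on a presheaf category
  \(\widehat{\cC}\) is a cofibrantly generated right proper model
  structure whose cofibrations are the monomorphisms and which
  presents a non trivial \(\infty\)-topos.
\end{defn}

The last condition is the homotopy invariant form of having enough
univalent universes; see \cite{GK} and \cite[Theorem 6.1.6.8]{Lur}.
Every non trivial type theoretic model topos on \(\widehat{\cC}\), in
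the sense of \cite{Shu19}, is an example.

\subsection{Homotopical subobjects}

Let \(\cC\) be an elegant Reedy category \cite{BR} with degrees in
\(\mathbb{N}\). We use the following standard facts. Each representable
\(\yoneda c\) has a largest proper subobject \(\partial c\), consisting of
the maps to \(c\) that are not split epimorphisms. Every presheaf is the
union of its skeleta, and the \(n\)-skeleton is obtained from the
previous one by attaching cells \(\partial c \to \yoneda c\) with \(c\) of
degree \(n\). The presheaf \(\partial c\) has only cells of degree less
than that of \(c\). Finally, a full subcategory of \(\cC\) that is closed
under retracts is again an elegant Reedy category.

Fix a univalent model structure on \(\widehat{\cC}\), and write
\(\gamma : \widehat{\cC} \to \cE\) for the functor to the
\(\infty\)-topos it presents. Since monomorphisms are cofibrations,
\(\gamma\) preserves coproducts, pushouts along monomorphisms and unions
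of chains. By right properness it preserves pullbacks along
fibrations, and \(\widehat{\cC}/Z\) presents \(\cE/\gamma Z\) for every
\(Z\). So every map to \(\gamma Z\) is represented by a fibration over
\(Z\), and it has a section if and only if the fibration does. We write
\(\mathcal{P}(\cC)\) for the \(\infty\)-category of presheaves of spaces.

\begin{lemma}
  \label{lem:image}
  The functor \(\gamma\) is the restriction of a colimit preserving
  functor \(\bar\gamma : \mathcal{P}(\cC) \to \cE\). If \(X_i \to Z\) is a
  family of fibrations with joint image \(S \subseteq Z\), then
  \(\gamma S \to \gamma Z\) is the joint image of the maps
  \(\gamma X_i \to \gamma Z\).
\end{lemma}

\begin{proof}
  Let \(\bar\gamma\) be the colimit preserving extension of
  \(\gamma \circ \yoneda\). The canonical map \(\bar\gamma X \to \gamma X\)
  is an equivalence for representables. Both sides preserve
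  coproducts, pushouts along monomorphisms and unions of chains in
  \(\widehat{\cC}\), so by induction on skeleta it is always an
  equivalence.

  Each term of the \v{C}ech nerve of \(\coprod_i X_i \to Z\) is a
  coproduct of iterated pullbacks along fibrations. Since coproducts
  in \(\cE\) are universal, \(\gamma\) preserves this \v{C}ech nerve. In
  both \(\mathcal{P}(\cC)\) and \(\cE\) the colimit of the \v{C}ech nerve
  of a map is its image.
\end{proof}

For a subobject \(V\) of \(\gamma Z\), let \(\sigma V \subseteq Z\) consist
of the elements \(z : \yoneda c \to Z\) such that \(\gamma z\) factors
through \(V\). We call subobjects of the form \(\sigma V\)
\emph{homotopical}.

\begin{lemma}
  \label{lem:sigma}
  We have \(\gamma\sigma V \simeq V\) over \(\gamma Z\). The operation
  \(\sigma\) is an order embedding, commutes with pullback, and
  preserves finite meets and Heyting implication.
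\end{lemma}

\begin{proof}
  If we represent \(V\) by a fibration over \(Z\), then \(\sigma V\) is its
  image, so \(\gamma\sigma V \simeq V\) by Lemma~\ref{lem:image}. Hence
  \(\sigma\) is an order embedding. The statements about pullback and
  meets are clear from the definition. An element \(z\) lies in
  \(\sigma(V \Rightarrow W)\) if and only if
  \((\gamma z)^\ast V \leq (\gamma z)^\ast W\). This is equivalent to
  \(z^\ast \sigma V \subseteq z^\ast \sigma W\), which says that \(z\)
  lies in \(\sigma V \Rightarrow \sigma W\).
\end{proof}

\subsection{Test categories from univalence}

Call an object \(P\) of \(\cE\) \emph{irreducible} if every jointly
effective epimorphic family of maps to \(P\) has a member with a
section. Let \(\cD \subseteq \cC\) be the full subcategory of those \(c\)
for which \(\gamma\yoneda c\) is irreducible. It is closed under
retracts. For a presheaf \(X\), write \(|\cD/X|\) for the homotopy type of
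the category of elements of its restriction to \(\cD\). For a space \(K\),
write \(\underline{K}\) for the constant object of \(\cE\) at \(K\).

\begin{lemma}
  \label{lem:shape}
  There are equivalences
  \(\cE(\gamma X, \underline{K}) \simeq \operatorname{Map}(|\cD/X|, K)\),
  natural in \(X\) and \(K\). For \(c\) in \(\cD\), every map
  \(\gamma\yoneda c \to \underline{K}\) factors through the terminal
  object.
\end{lemma}

\begin{proof}
  Let \(c\) be in \(\cD\) and consider the canonical map
  \(\theta_K : K \to \cE(\gamma\yoneda c, \underline{K})\). The points
  of \(K\) give a jointly effective epimorphic family of maps
  \(1 \to \underline{K}\). By irreducibility \(\theta_K\) is surjective on
  components, which proves the second statement. Both sides preserve
  finite limits in \(K\), so the maps induced by \(\theta_K\) on iterated
  path spaces are also surjective on components. Hence \(\theta_K\) is
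  an equivalence.

  It now suffices to show that for all \(X\) in \(\mathcal{P}(\cC)\) the
  map
  \[
    \epsilon_X : \colim_{\yoneda d \to X,\; d \in \cD} \gamma\yoneda d
    \longrightarrow \bar\gamma X
  \]
  is an equivalence. Both sides preserve colimits in \(X\), so we may
  take \(X = \yoneda c\) and use induction on the degree of \(c\). If \(c\)
  is in \(\cD\) there is nothing to prove.

  Otherwise there is a family of fibrations over \(\yoneda c\), none
  with a section, that is jointly effective epimorphic in \(\cE\). Its
  joint image \(S\) lies in \(\partial c\). Applying
  Lemma~\ref{lem:image} to this family and to its pullback to
  \(\partial c\), we see that \(S \to \yoneda c\) and \(S \to \partial c\)
  are weak equivalences. Hence so is \(\partial c \to \yoneda c\). This
  map also restricts to an isomorphism on \(\cD\), because \(c\) is not a
  retract of an object of \(\cD\). So \(\epsilon_{\yoneda c}\) is
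  equivalent to \(\epsilon_{\partial c}\), which is an equivalence by
  induction.
\end{proof}

We recall Grothendieck's characterisation \cite[Th\'{e}or\`{e}me
1.5.6]{Mal}: a small category \(\cD\), with subobject classifier
\(\Omega_\cD\) in presheaves, is a local test category if and only if
\(|\cD/(\yoneda d \times \Omega_\cD)|\) is contractible for every object
\(d\).

\begin{thm}
  \label{thm:test}
  Let \(\cC\) be an elegant Reedy category with a univalent model
  structure on \(\widehat{\cC}\). Then \(\cC\) has a non empty full
  subcategory \(\cD\), closed under retracts, that is a local test
  category. Every weak equivalence \(X \to Y\) induces an equivalence
  \(|\cD/X| \to |\cD/Y|\).
\end{thm}

\begin{proof}
  We take \(\cD\) as above. The last statement follows from
  Lemma~\ref{lem:shape}. If \(\cD\) were empty, the same lemma would
  give a map from the terminal object of \(\cE\) to the initial object,
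  and \(\cE\) would be trivial.

  Let \(L\) be the right Kan extension of \(\Omega_\cD\) to \(\cC\). It
  restricts to \(\Omega_\cD\), and it is injective because restriction
  preserves monomorphisms. So \(\yoneda d \times L \to \yoneda d\) is a
  trivial fibration for each \(d\) in \(\cD\), and it follows that
  \(|\cD/(\yoneda d \times \Omega_\cD)|\) is contractible.
\end{proof}

Conversely, presheaves on an elegant local test category \(\cD\) carry a
univalent model structure, the \emph{Grothendieck model structure},
whose weak equivalences are the maps inverted by \(X \mapsto |\cD/X|\)
\cite{Cis06,Cis14}. So whenever \(\widehat{\cC}\) has any univalent
model structure, it has a subtopos carrying one of Cisinski's.

\begin{cor}
  \label{cor:none}
  If \(\cC\) is a direct category, or an elegant Reedy category with
  bounded degrees, then it has no non empty full subcategory closed
  under retracts that is a local test category. Hence \(\widehat{\cC}\)
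  has no univalent model structure.
\end{cor}

\begin{proof}
  Suppose \(\cD\) is such a subcategory. In the direct case, take \(d\) of
  least degree in \(\cD\). Then \(\cD/(\yoneda d \times \Omega_\cD)\) is
  discrete with two objects, a contradiction. If the degrees are at
  most \(k\), induction on skeleta shows that each \(|\cD/X|\) has the
  homotopy type of a complex of dimension at most \(k\). But the slices
  of a local test category are test categories, so every homotopy type
  has this form, again a contradiction.
\end{proof}

This applies, for example, to semisimplicial sets, to globular sets,
and to truncated simplicial or cubical sets.

\subsection{Uniqueness for cubical sets}

Let \(\square\) be the cube category generated by faces and
degeneracies, and let \(\square^c\) be the one that also has the
connections \(\max\). Like \(\Delta\), these are elegant test categories,
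and the fibrations of their Grothendieck model structures are the Kan
fibrations, defined by filling open boxes \cite[Section 1]{Cis14}.

\begin{thm}
  \label{thm:cubes}
  If \(\cC\) is \(\Delta\), \(\square\) or \(\square^c\), then the
  Grothendieck model structure is the only univalent model structure
  on \(\widehat{\cC}\).
\end{thm}

\begin{proof}
  Fix a univalent model structure. Write \([n]\) for the representable
  of dimension \(n\), and put \(D_n := \gamma[n]\) and \(|X| := |\cC/X|\),
  which is the homotopy type of the usual geometric realisation. Every
  face inclusion in \(\cC\) has a retraction, so a proper full
  subcategory closed under retracts has bounded degrees. By
  Theorem~\ref{thm:test} and Corollary~\ref{cor:none} we have
  \(\cD = \cC\). So each \(D_n\) is irreducible, and each weak
  equivalence is a Grothendieck weak equivalence. Since \(D_0\) is
  terminal, Lemma~\ref{lem:shape} also shows that
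  \(K \mapsto \underline{K}\) is fully faithful.

  If every \(D_n\) is terminal then \(\gamma X \simeq \underline{|X|}\)
  naturally in \(X\), so the two classes of weak equivalences agree and
  we are done. Suppose instead that \(m\) is least such that \(D_m\) is
  not terminal. Then \(m \geq 1\), and
  \(\gamma X \simeq \underline{|X|}\) for \(X\) of dimension less than
  \(m\). By an \(m\)-face we mean a non degenerate \(m\)-cell of some
  \([n]\).

  We first show that \(B_n := \sk_{m-1}[n]\) is homotopical. Let \(V_n\)
  be the image of \(\gamma B_n \to D_n\), so that
  \(B_n \subseteq \sigma V_n\). If the inclusion is proper then
  \(\sigma V_n\) contains an \(m\)-face \(a\). By irreducibility
  \(\gamma a\) lifts to the constant object \(\gamma B_n\), so it factors
  through the terminal object. Since \(a\) has a retraction, \(D_m\) is
  terminal, a contradiction. Hence \(B_n = \sigma V_n\) and
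  \(V_n \simeq \gamma B_n\).

  Next, for an \(m\)-face \(a\) of \([n]\), put
  \(T_a := \sigma(V_n \vee \operatorname{im} \gamma a)\). We claim that
  \(T_a\) contains no other \(m\)-face \(b\). If it did, then by
  irreducibility and the previous paragraph \(\gamma b\) would factor
  through \(\gamma a\). Pull back this factorisation to \(V_n\). By
  Lemma~\ref{lem:sigma}, the restriction of \(\gamma b\) to a map
  \(\gamma\partial[m] \to \gamma B_n\) factors through the
  corresponding restriction of \(\gamma a\). These objects are constant,
  so the same holds up to homotopy for the two maps
  \(|\partial[m]| \to |B_n|\). The reduced homology of \(|B_n|\) in
  degree \(m - 1\) is its group of cellular cycles, so the boundary of
  \(b\) is a multiple of the boundary of \(a\). This is impossible,
  because \(b\) has a facet that is not a facet of \(a\).

  For a set \(A\) of \(m\)-faces of \([n]\), let \(S_A \subseteq [n]\)
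  consist of the cells whose image contains no member of \(A\). By the
  claim,
  \[
    S_A = \bigcap_{a \in A} (T_a \Rightarrow B_n).
  \]
  So by Lemma~\ref{lem:sigma} we have \(S_A = \sigma W_A\) for a unique
  subobject \(W_A\) of \(D_n\).

  Let \(I\) be the presheaf whose \(n\)-cells are the sets of \(m\)-faces
  of \([n]\), with restriction given by inverse image. Maps \(X \to I\)
  correspond to arbitrary sets of non degenerate \(m\)-cells of \(X\).
  Since monomorphisms preserve non degeneracy, \(I\) is injective, and
  so \(\gamma I\) is terminal. The subobjects \(S_A\), and hence the
  \(W_A\), are compatible with restriction. As \(\gamma I\) is the
  colimit of the \(D_n\) over the cells of \(I\), descent gives a single
  subobject \(W\) of \(\gamma I\) that pulls back to every \(W_A\). Its
  pullback along the vertex \([0] \to I\) is the whole of \(D_0\), and
  \(D_0 \to \gamma I\) is an equivalence. So \(W\) is maximal, and
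  therefore so is every \(S_A\). But when \(A\) consists of the identity
  of \([m]\) we have \(S_A = \partial[m]\), a contradiction.
\end{proof}

\begin{example}
  Uniqueness does not hold for all elegant test categories.
  Bisimplicial sets carry the Grothendieck model structure, which
  presents spaces, and also the Reedy model structure, which presents
  simplicial spaces. Both are univalent.
\end{example}

\section{Conclusion}
\label{sec:conclusion}

The Kan condition and the notion of test category were both designed
to capture the homotopy theory of topological spaces. We have seen
that, once monomorphisms are taken as cofibrations, both can be
recovered from univalence. On simplicial sets this needs only the
basic type formers and enough univalent universes. The many notions of
Kan fibration \emph{structure} compared in \cite{Swa} can differ from
each other, and in particular can be definable or not. However, there
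is classically no choice about the underlying class of maps, and that
class is definable.

We leave three questions open. Condition (C) was used throughout, and
we do not know how to classify models on simplicial sets with fewer
cofibrations. Condition (U) was used for infinitely many types in the
construction of truncations, so we do not know whether a single
univalent universe closed under the type formers must be a Kan
fibration. Finally, the cube categories used in cubical type theory
have symmetries, and so lie outside the scope of
Section~\ref{sec:other}. Cartesian cubical sets are known to carry at
least two different models \cite{ACCRS}, and it would be interesting
to have a complete list.

\end{document}
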